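\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\allowdisplaybreaks

\begin{document}

\title[Global convergence with recovery-age dependent susceptibility]{Lyapunov functionals and global convergence for epidemic models with recovery-age dependent susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kermack--McKendrick reinfection model in a closed population. The transmission rate is $\beta$, the recovery rate is $\mu$, and the susceptibility of a recovered individual is a nondecreasing function $\gamma$ of the time since recovery. We prove that for every concave $\gamma$ with $\beta\gamma'(0)\le\mu^2/7$, all nontrivial solutions converge to the endemic equilibrium when $R_0>1$. For Pease's model of influenza drift, in which $\gamma$ is linear, we prove convergence for all values of the parameters and for every latent period with finite mean. An example shows that without concavity the equilibrium can be unstable, however small $\beta\sup\gamma'/\mu^2$ is. The proofs use two new Lyapunov functionals. One is the cost of transporting the distribution of recovery ages onto a stationary profile. The other is obtained by reversing time in the survival probability.
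\end{abstract}

\keywords{Waning immunity, reinfection, non-Markovian epidemic models, endemic equilibrium, global convergence, Lyapunov functional, optimal transport}

\maketitle

\section{Introduction}

In their work on endemicity \cite{KM32,KM33}, Kermack and McKendrick let the susceptibility of a recovered individual depend on the recovery age, that is, the time elapsed since recovery. Immunity is then partial and fades gradually, whereas in the SIRS model it is complete until it is lost all at once. The model has an endemic equilibrium above an explicit threshold. The basic question about its long time behavior is whether the epidemic settles at this equilibrium or keeps returning in waves.

This question has come back with the derivation of such models from individual-based ones. Pang and Pardoux \cite{PP} obtain the PDEs with infection-age dependent infectivity as law of large numbers limits. They identify the equilibrium of the SIS model, and leave convergence to it open. Forien, Pang, Pardoux and Zotsa-Ngoufack \cite{FPPZ} add gradual loss of immunity, and conjecture that under appropriate assumptions every nontrivial solution converges to the endemic equilibrium. Some assumption is needed, because both frameworks contain the SIRS model with a fixed immune period, which can have periodic solutions \cite{HSD}.

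In this paper we prove convergence for susceptibility functions $\gamma$ that are \emph{concave}, the infectious period being exponential. The usual descriptions of gradual waning are of this kind: exponential waning $\gamma(a)=1-e^{-\omega a}$, linear waning $\gamma(a)=\min(\omega a/2,1)$ \cite{EB}, and the law $\gamma(a)=ca$ introduced by Pease \cite{Pease} for antigenic drift. There are two main results.
\begin{itemize}
\item Without a latent period, the endemic equilibrium attracts all nontrivial solutions for every concave $\gamma$ such that $\beta\gamma'(0)\le\mu^2/7$ (Theorem \ref{thm-concave}).
\item In Pease's model it attracts all nontrivial solutions with no condition on the parameters, and with any latent period of finite mean (Theorem \ref{thm-Pease}).
\end{itemize}
The condition in the first result says that infection is short compared with immunity. This is the situation for most acute infections. It is also the situation in which sustained oscillations occur for other shapes of $\gamma$, and Proposition \ref{prop-unstable} shows that the condition does not give stability without concavity.

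For Theorem \ref{thm-concave} we match the recovered individuals, in order of age, with those of a stationary population. Matching age $a$ with age $b$ has cost $H(b)-H(a)-H'(a)(b-a)$, where $H$ is the cumulative reinfection hazard at equilibrium. Concavity of $\gamma$ controls the effect of ageing on the total cost, and reinfection produces a negative square. For Theorem \ref{thm-Pease} we compare the probability of escaping reinfection with the same probability computed with time running backwards, and apply Jensen's inequality.

\subsection{Literature review}

Pease \cite{Pease} used his model to explain the recurrence of influenza through damped oscillations. Inaba \cite{Inaba01} gave a modern treatment of the model of \cite{KM32,KM33}. In \cite{Inaba02} he studied Pease's model with a general bounded $\gamma$, and proved local stability when the equilibrium prevalence exceeds one half. Thieme and Yang \cite{TY} proved uniform persistence and gave sufficient conditions for local and for global stability. They also showed that a step function $\gamma$ can make the equilibrium unstable, and Magal and Ruan \cite{MR} established a Hopf bifurcation in this model. El Khalifi and Britton \cite{EB} compared the endemic levels under linear and exponential waning. For these two laws they quote local stability only \cite[Section 4.8]{EB}. Gu\'erin and Zotsa-Ngoufack \cite{GZ} give a criterion for local stability with random infectivity and susceptibility. We know of no earlier global result for general concave $\gamma$ when infections are short, or for Pease's model at all parameter values.

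Transport distances were used for linear renewal equations by Fournier and Perthame \cite{FP}, who showed by coupling that a truncated distance between two solutions does not increase. We use a different cost, and compare populations exposed to different forces of infection. The functional $\Lambda$ in Section \ref{sec-Pease} is the logarithmic part of the Volterra-type functional used for infection-age models in \cite{MMW}. The reduction to entire solutions is a standard form of the invariance principle, see \cite{ST}.

\subsection{Organization of the paper}
Section \ref{sec-model} describes the model and states the two theorems. Section \ref{sec-example} gives the non-concave example. The theorems are proved in Section \ref{sec-proof}, by means of a convergence criterion which is established in the Appendix.

\subsection{Notation}
We write $\R_+=[0,\infty)$ and $b^+=\max(b,0)$. For a probability measure $G$ on $\R_+$, let $G^c(t)=G((t,\infty))$. Derivatives of concave functions are right derivatives. Integrals are oriented, so that $\int_0^b=-\int_b^0$ for $b<0$. For $k\in L^1(\R_+)$ and $f$ bounded on $\R$, we set $k*f(t)=\int_0^\infty k(a)f(t-a)\,da$.

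\section{Model and convergence theorems}\label{sec-model}

\subsection{Model description}
The population is closed and mixes homogeneously. A newly infected individual first goes through a latent period with law $G$ and finite mean $\bar\xi$. The case $G=\delta_0$ is allowed. The individual then has infectivity $\beta>0$ for an exponential time with rate $\mu>0$. The mean infectivity at infection age $t$ is thus $\beta p(t)$, where
\[
p(t)=\int_{[0,t]}e^{-\mu(t-s)}G(ds),\qquad \int_0^\infty p(t)\,dt=\frac1\mu .
\]
At recovery age $a$ the susceptibility is $\gamma(a)$. Let $\Gamma(a)=\int_0^a\gamma(s)\,ds$.

\begin{assumption}\label{AS}
The function $\gamma:\R_+\to\R_+$ is continuous, nondecreasing and concave, with $\gamma'(0)<\infty$. Moreover $R_0:=\beta\gamma(\infty)/\mu\in(1,\infty]$.
\end{assumption}

An initial condition is a pair of measures $(\nu_E,\nu)$ with total mass one. The measure $\nu_E$ on $\R_+$ gives the remaining latent periods of the infected individuals, its atom at $0$ being the infectious fraction. The measure $\nu$ on $[0,\infty]$ gives the recovery ages of the others, and satisfies $\int\gamma^2d\nu<\infty$. When $\gamma$ is bounded, age $\infty$ stands for those who have never been infected.

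Let $I(t)$ be the infectious fraction, $S(t)$ the average susceptibility, and $\Upsilon(t)=\beta I(t)S(t)$ the incidence. Let $r(t,a)$, $0\le a\le t$, be the density of individuals with recovery age $a$. The model is
\begin{align}
I(t)&=\int_{[0,t]}e^{-\mu(t-s)}\nu_E(ds)+\int_0^tp(t-s)\Upsilon(s)\,ds,\label{eq-I}\\
r(t,a)&=\mu I(t-a)\exp\Big(-\beta\int_0^a\gamma(s)I(t-a+s)\,ds\Big),\label{eq-r}\\
S(t)&=\int\gamma(a+t)\exp\Big(-\beta\int_0^t\gamma(a+s)I(s)\,ds\Big)\nu(da)+\int_0^t\gamma(a)r(t,a)\,da.\label{eq-S}
\end{align}
Solutions are understood to be nonnegative and locally bounded. For bounded $\gamma$ this system is a case of the one in \cite[Section 3]{FPPZ}, where it is shown to have a unique solution and to be the large population limit of an individual-based model. Our arguments apply to any solution, whether or not $\gamma$ is bounded. When $G=\delta_0$, the system is the integrated form of
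\[
I'=(\beta S-\mu)I,\qquad \partial_tr+\partial_ar=-\beta I(t)\gamma(a)r,\qquad r(t,0)=\mu I(t).
\]

The latent fraction is $E(t)=\nu_E((t,\infty))+\int_0^tG^c(t-s)\Upsilon(s)\,ds$. The uninfected fraction $U(t)$ is the right side of \eqref{eq-S} with the leading factors $\gamma(a+t)$ and $\gamma(a)$ removed. By Fubini's theorem $E+I$ and $U$ are absolutely continuous, and
\begin{equation}\label{eq-balance}
(E+I)'=\Upsilon-\mu I=-U',\qquad E+I+U=1 .
\end{equation}

\subsection{Convergence to the endemic equilibrium}
An endemic equilibrium has $S^*=\mu/\beta$ and $r^*(a)=\mu I^*e^{-\beta I^*\Gamma(a)}$, where $I^*>0$ solves
\begin{equation}\label{eq-equil}
(1+\mu\bar\xi)I^*+\mu I^*\int_0^\infty e^{-\beta I^*\Gamma(a)}da=1 .
\end{equation}
The second term equals $\mu\int_0^\infty\exp(-\beta I^*\Gamma(a/I^*))\,da$. Since $\Gamma$ is convex, it is nondecreasing in $I^*$ and tends to $1/R_0$ as $I^*\to0$. Hence \eqref{eq-equil} has exactly one solution when $R_0>1$, and $I^*<1$.

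We call a family of initial conditions \emph{admissible} if the measures $\nu_E$ are tight and their total masses are bounded away from zero. In particular, any single initial condition with $\nu_E\ne0$ is admissible. We say that the endemic equilibrium is \emph{globally attracting} if
\begin{equation}\label{eq-conv}
|I(t)-I^*|+|S(t)-S^*|+\int_0^t|r(t,a)-r^*(a)|\,da\to0\quad\text{as }t\to\infty,
\end{equation}
uniformly over every admissible family. The following two theorems are proved in Section \ref{sec-proof}.

\begin{theorem}\label{thm-concave}
Under Assumption \ref{AS}, suppose that $G=\delta_0$ and
\begin{equation}\label{eq-cond}
\beta\gamma'(0)\le\mu^2/7 .
\end{equation}
Then the endemic equilibrium is globally attracting.
\end{theorem}

\begin{theorem}\label{thm-Pease}
Let $\gamma(a)=ca$. For all $\beta,\mu,c>0$ and every law $G$ with finite mean, the endemic equilibrium is globally attracting.
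\end{theorem}

\begin{remark}
If $\gamma(\infty)=1$, then \eqref{eq-cond} reads $R_0\gamma'(0)/\mu\le1/7$. The baseline values in \cite{EB} are $R_0=5$, $1/\mu=7$ days and $1/\omega=1$ year. With these values $R_0\gamma'(0)/\mu$ is about $0.096$ for exponential waning and $0.048$ for linear waning, so that \eqref{eq-cond} holds in both cases.
\end{remark}

\begin{remark}
We do not know whether \eqref{eq-cond} can be removed, or a latent period allowed, for every concave $\gamma$. We do not treat arbitrary infectivity profiles, nor births and deaths, which are present in \cite{KM32,EB}.
\end{remark}

\section{On the role of concavity}\label{sec-example}

In this section $G=\delta_0$, and $\gamma$ is nondecreasing but need not be concave. Let $h=\beta I^*\gamma$ and $Q=e^{-\beta I^*\Gamma}$. Put $I=I^*(1+v)$ in \eqref{eq-r} and in $I'=(\beta S-\mu)I$, with $S=\int_0^\infty\gamma r\,da$. To first order in $v$ we obtain $v'=\mu\,g*v$, where
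\[
g(b)=h(b)Q(b)-\int_0^\infty h(a)h(a+b)Q(a+b)\,da .
\]
The characteristic equation is therefore
\begin{equation}\label{eq-char}
z=\mu\int_0^\infty e^{-zb}g(b)\,db .
\end{equation}
For a root $z\neq0$, the mode $e^{zt}$ leaves the total mass unchanged, because the perturbation of the mass is both constant and proportional to $e^{zt}$.

Instability for step functions is known \cite{HSD,TY,MR}. The next example is a Lipschitz variant, which can be compared with \eqref{eq-cond}.

\begin{prop}\label{prop-unstable}
Let $\gamma(a)=\min((a-1)^+,1)$. There are parameters $(\beta_n,\mu_n)$, with $R_0>1$ and $\beta_n/\mu_n^2\to0$, for which \eqref{eq-char} has a root with positive real part.
\end{prop}

\begin{proof}
Let $\ell=\int_0^\infty e^{-\Gamma}>1$ and $M=\int_1^2e^{-\Gamma}$. Set $\omega_n=(2n+1)\pi$, $\mu_n=\omega_n^2/M$ and $\beta_n=1+\mu_n\ell$. Then $R_0>1$, and $I^*=1/\beta_n$ solves \eqref{eq-equil}. Thus $h=\gamma$ and $Q=e^{-\Gamma}$ do not depend on $n$, and an integration by parts gives
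\[
g(b)=h(b)Q(b)-\int_{b+1}^{b+2}Q(a)\,da .
\]
This function is continuous, with $g(0)=-M$ and $g'(0)=1-e^{-1/2}$. Its derivative jumps by $1$ at $b=1$ and by $-e^{-1/2}$ at $b=2$, and is otherwise absolutely continuous with an integrable derivative.

Let $z=i\omega_n+\zeta$, and integrate by parts twice in \eqref{eq-char}. By the Riemann--Lebesgue lemma the equation becomes
\[
\frac{M}{\omega_n^2}\,z(z^2+\omega_n^2)=1-e^{-1/2}-e^{-\zeta}-e^{-1/2-2\zeta}+o(1),
\]
locally uniformly in $\{\mathrm{Re}\,\zeta>0\}$ as $n\to\infty$. The left side tends to $-2M\zeta$. The function $2M\zeta+1-e^{-1/2}-e^{-\zeta}-e^{-1/2-2\zeta}$ is negative at $0$ and tends to $+\infty$ along $\R_+$, so it has a positive zero. Hurwitz's theorem gives the result for all large $n$.
\end{proof}

\section{Proof of the convergence theorems}\label{sec-proof}

We begin with a criterion which removes the initial conditions from the problem. For $\delta>0$, let $\cE_\delta$ be the set of continuous functions $I:\R\to[\delta,1]$ such that, for all $t\in\R$,
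\begin{equation}\label{eq-entire}
I(t)=p*\Upsilon(t),\qquad G^c*\Upsilon(t)+I(t)+\int_0^\infty r(t,a)\,da=1 .
\end{equation}
Here $r$ is defined by \eqref{eq-r} for all $a\ge0$, $S(t)=\int_0^\infty\gamma(a)r(t,a)\,da$, and $\Upsilon=\beta IS$. We call these functions entire solutions. They satisfy
\begin{equation}\label{eq-bounds}
\mu\delta e^{-\beta\Gamma(a)}\le r(t,a)\le\mu e^{-\beta\delta\Gamma(a)},\qquad \mu\delta^2\le\Upsilon(t)\le\mu/\delta .
\end{equation}
We give $\cE_\delta$ the topology of locally uniform convergence, and write $I_t=I(t+\cdot)$. The next result is proved in the Appendix.

\begin{theorem}\label{thm-crit}
Under Assumption \ref{AS}, suppose that for every $\delta>0$ there are continuous functionals $\cL:\cE_\delta\to\R$ and $\cD:\cE_\delta\to\R_+$ such that, for every $I\in\cE_\delta$,
\begin{itemize}
\item[(i)] $t\mapsto\cL(I_t)$ is $C^1$ and $\frac{d}{dt}\cL(I_t)\le-\cD(I_t)$;
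\item[(ii)] if $\cD(I_t)=0$ for all $t$, then $I$ is constant.
\end{itemize}
Then the endemic equilibrium is globally attracting.
\end{theorem}

\subsection{A transport inequality}
In this subsection and the next, $G=\delta_0$ and $I\in\cE_\delta$. We normalize by the equilibrium, and set
\[
x=\frac{I}{I^*},\qquad w=\frac{\beta S}{\mu},\qquad \rho=\frac{r}{\mu I^*},\qquad h=\beta I^*\gamma .
\]
Extend $h$ to $\R$ by $h(b)=h(0)$ for $b<0$, and let $H(b)=\int_0^bh$. The function $H$ is convex on $\R$. Define
\[
m(t,a)=\int_a^\infty\rho(t,a')\,da',\qquad J(t,a)=\int_a^\infty h(a')\rho(t,a')\,da' ,
\]
so that $w(t)=J(t,0)$. Writing $m(t,a)$ as an integral over the recovery times in $(-\infty,t-a]$ and differentiating, we get the second of the equations
\begin{equation}\label{eq-xm}
x'=\mu x(w-1),\qquad \partial_tm=\rho-xJ .
\end{equation}
The first one is $I'=(\beta S-\mu)I$.

For $\theta>0$ we introduce the reference density and its mass on $\R_+$,
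\[
q_\theta(b)=e^{-\theta H(b^+)}\quad(b\in\R),\qquad \ell_\theta=\int_0^\infty q_\theta(b)\,db ,
\]
and we write $\ell=\ell_1$. By \eqref{eq-equil} and \eqref{eq-entire},
\begin{equation}\label{eq-mass}
\ell=\frac{1-I^*}{\mu I^*},\qquad m(t,0)=\ell-\frac{x(t)-1}{\mu}.
\end{equation}

\begin{lemma}\label{lem-q}
The function $\theta\mapsto\ell_\theta$ is nonincreasing, and $\theta\mapsto\theta\ell_\theta$ is nondecreasing. For every $c\in(-\infty,\infty]$,
\begin{equation}\label{eq-nbu}
\int_0^cb\,q_\theta(b)\,db\le\Big(\int_0^cq_\theta(b)\,db\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear. The second follows from $\theta\ell_\theta=\int_0^\infty e^{-\theta H(b/\theta)}db$ and the convexity of $H$. For $c<0$, \eqref{eq-nbu} reads $c^2/2\le c^2$. For $b,b'\ge0$, convexity gives $q_\theta(b+b')\le q_\theta(b)q_\theta(b')$. If $c\ge0$, the left side of \eqref{eq-nbu} equals $\int_0^c\int_0^{c-b}q_\theta(b+b')\,db'\,db$, and the inequality follows.
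\end{proof}

For $m>0$, let
\[
\Psi_\theta(m)=\min_{b\in\R}\Big\{bm+\int_b^\infty(b'-b)q_\theta(b')\,db'\Big\}.
\]
The minimum is attained at the unique $b$ with $\int_b^\infty q_\theta=m$. The function $\Psi$ is $C^1$ in $(\theta,m)$, and with this value of $b$,
\begin{equation}\label{eq-Psi}
\partial_m\Psi_\theta(m)=b,\qquad \partial_\theta\Psi_\theta(m)=-\int_0^\infty(b'-b)^+H(b')q_\theta(b')\,db' .
\end{equation}
The main part of our functional is
\begin{equation}\label{eq-V}
V(t,\theta)=\int_0^\infty h'(a)\big[a\,m(t,a)-\Psi_\theta(m(t,a))\big]\,da .
\end{equation}

Fix $t$ and $\theta$, and write $q=q_\theta$. Let $b(a)$ be defined by $\int_{b(a)}^\infty q=m(t,a)$, and let $b_0=b(0)$. Then $a\mapsto b(a)$ is an increasing $C^1$ bijection from $\R_+$ onto $[b_0,\infty)$, which carries $\rho(t,a)\,da$ to $q(b)\,db$. Up to a term that depends only on $\theta$ and $b_0$, $V$ is the transport cost
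\[
\int_0^\infty\big[H(b(a))-H(a)-h(a)(b(a)-a)\big]\rho(t,a)\,da ,
\]
although we shall only use the form \eqref{eq-V}. Define $\sigma$ on $\R$ by $\sigma(b(a))=h(a)$, and by $\sigma(b)=h(0)$ for $b<b_0$. Set
\[
\varphi(b)=\int_{-\infty}^b(\sigma-h)(b')\,db',\qquad y=\int_0^{b_0}q(b)\,db=\ell_\theta-m(t,0).
\]
The integrand in $\varphi$ vanishes below $\min(b_0,0)$. Let $\Pi$ denote integration against the probability measure $\theta h(b)q(b)\,db$ on $\R_+$.

By Assumption \ref{AS}, $H$ grows at least linearly and at most quadratically at $+\infty$. By \eqref{eq-bounds}, $\rho$, $m$, $J$ and $q$ therefore decay at least exponentially, while $b(\cdot)$ and its inverse grow at most quadratically. These bounds are uniform over $\cE_\delta$ and over compact sets of $\theta$. They show that $V$ is $C^1$ in $(t,\theta)$ and depends continuously on $(I,\theta)$. They also justify the differentiations, integrations by parts and uses of Fubini's theorem below.

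\begin{lemma}\label{lem-transport}
Let $c(\theta)=\int_0^\infty H(b)\big(H(b)-h(0)b\big)q_\theta(b)\,db$. Then
\begin{align}
\Pi(\varphi)&=w-\theta^{-1}+h(0)y,\label{eq-mean}\\
\partial_tV&\le\Big(1-\frac x\theta\Big)\Pi(\varphi)-\frac x2\,\Pi(\varphi^2)+h'(0)y^2,\label{eq-dt}\\
|\partial_\theta V-c(\theta)|&\le\sqrt2\,\theta^{-1}\ell_\theta\,\Pi(\varphi^2)^{1/2}.\label{eq-dtheta}
\end{align}
\end{lemma}

\begin{proof}
We have $q'=-\theta hq$ on $(0,\infty)$ and $q'=0$ on $(-\infty,0)$. Integration by parts gives
\begin{equation}\label{eq-ibp}
\Pi(\varphi)=\int_\R\varphi'q\,db,\qquad \tfrac12\Pi(\varphi^2)=\int_\R\varphi'\varphi\,q\,db .
\end{equation}
Moreover
\[
\int_\R(\sigma-h(0))q\,db=w-h(0)m(t,0),\qquad \int_\R(h-h(0))q\,db=\theta^{-1}-h(0)\ell_\theta .
\]
Subtracting these two identities yields \eqref{eq-mean}.

By \eqref{eq-xm} and \eqref{eq-Psi}, $\partial_tV=T_1-xT_2$, where
\[
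T_1=\int_0^\infty h'(a)(a-b(a))\rho(t,a)\,da,\qquad T_2=\int_0^\infty h'(a)(a-b(a))J(t,a)\,da .
\]

{\bf Step 1: ageing.} Let $\tilde h$ equal $h$ on $\R_+$, and let $\tilde h(b)=h(0)+h'(0)b$ for $b<0$. This function is concave on $\R$, so $h'(a)(a-b)\le h(a)-\tilde h(b)$ for all $a\ge0$ and $b\in\R$. Hence
\[
T_1\le w-\int_{b_0}^\infty\tilde hq\,db=w-\theta^{-1}+\int_0^{b_0}\tilde hq\,db .
\]
We have $\tilde h(b)\le h(0)+h'(0)b$, with equality for $b\le0$. Whatever the sign of $b_0$, the last integral is thus at most $h(0)y+h'(0)\int_0^{b_0}bq\,db$. By \eqref{eq-nbu} and \eqref{eq-mean},
\begin{equation}\label{eq-T1}
T_1\le\Pi(\varphi)+h'(0)y^2 .
\end{equation}

{\bf Step 2: reinfection.} By Fubini's theorem $T_2=\int_0^\infty h\rho\psi\,da$, where $\psi(a)=\int_0^ah'(s)(s-b(s))\,ds$. With $b=b(a)$, an integration by parts and the convexity of $H$ give
\begin{align*}
\psi(a)&=h(a)(a-b)-H(a)+h(0)b_0+\int_{b_0}^b\sigma\\
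&\ge-H(b)+h(0)b+\int_{b_0}^b(\sigma-h(0))=\varphi(b).
\end{align*}
Therefore $T_2\ge\int_{b_0}^\infty\sigma\varphi q\,db$. On $(-\infty,b_0)$ we have $\sigma=h(0)\le h$, so $\varphi\le0$ there. Using $\sigma=\varphi'+h$ and \eqref{eq-ibp}, we obtain
\[
T_2\ge\int_\R\sigma\varphi q\,db=\tfrac12\Pi(\varphi^2)+\theta^{-1}\Pi(\varphi)+h(0)\int_{-\infty}^0\varphi\,db .
\]
On $(-\infty,0)$ we have $\sigma\ge h(0)=h$, so the last term is nonnegative. Together with \eqref{eq-T1} this proves \eqref{eq-dt}.

{\bf Step 3: dependence on $\theta$.} For $b'\ge0$,
\[
\int_0^\infty h'(a)(b'-b(a))^+da=\int_{-\infty}^{b'}(\sigma-h(0))=\varphi(b')+H(b')-h(0)b' .
\]
By \eqref{eq-Psi} it follows that $\partial_\theta V-c(\theta)=\int_0^\infty H\varphi q\,db$. Since $H(b)\le bh(b)$, the absolute value of this integral is at most $\theta^{-1}\Pi(b|\varphi|)$. Finally, $\Pi(b^2)=2\int_0^\infty bq\,db\le2\ell_\theta^2$ by \eqref{eq-nbu}, and the Cauchy--Schwarz inequality gives \eqref{eq-dtheta}.
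\end{proof}

\subsection{Completing the proof of Theorem \ref{thm-concave}}
The positive term $h'(0)y^2$ in \eqref{eq-dt} arises because the infected fraction varies. We compensate for it by letting the reference density depend on $x$. Let $\kappa=I^*/5$, and define $\theta=\theta(x)$ by
\[
\frac1\theta=1-\kappa(x-1).
\]
Since $\kappa x=I/5\le1/5$, we have $\theta\in[5/6,5/4]$. Also
\begin{equation}\label{eq-theta}
1-\frac x\theta=-(x-1)(1-\kappa x),\qquad \frac{d\theta}{dt}=\kappa\mu\theta^2x(w-1).
\end{equation}
Define $K$ on $(0,1/I^*]$ by $K(1)=0$ and $\mu xK'(x)=1-x/\theta+\kappa\mu\theta^2x\,c(\theta)$. The Lyapunov functional is
\[
\cL(I_t)=V\big(t,\theta(x(t))\big)-K(x(t)).
\]
Write
\[
N=\Pi(\varphi^2)^{1/2},\qquad d=\Pi(\varphi)-(w-1),\qquad \eta=\sqrt2\,\kappa\mu\theta\ell_\theta .
\]
By \eqref{eq-xm}, \eqref{eq-theta} and Lemma \ref{lem-transport},
\begin{equation}\label{eq-L}
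\frac{d}{dt}\cL(I_t)\le-(x-1)(1-\kappa x)\,d+h'(0)y^2+x\Big(\eta|w-1|N-\frac{N^2}{2}\Big).
\end{equation}
We estimate the three terms in turn.

By Lemma \ref{lem-q} and \eqref{eq-mass}, $(\ell_\theta-\ell)(x-1)\le0$ and
\[
|\ell_\theta-\ell|\le\ell\,|1-\theta^{-1}|=\kappa\ell\,|x-1|\le\frac{|x-1|}{5\mu}.
\]
As $y=\ell_\theta-\ell+(x-1)/\mu$, we can write $y=\chi(x-1)/\mu$ with $\chi\in[4/5,1]$. By \eqref{eq-mean},
\[
d=(\kappa+\alpha)(x-1),\qquad\text{where }\alpha=\chi h(0)/\mu\ge0 .
\]
The first term in \eqref{eq-L} is thus at most $-\frac45(\kappa+\alpha)(x-1)^2$.

Condition \eqref{eq-cond} gives $h'(0)\le I^*\mu^2/7$. The second term is thus at most $\frac57\kappa(x-1)^2$.

For the third term, Lemma \ref{lem-q} gives $\theta\ell_\theta\le\frac54\ell$, so that $\eta\le\frac{\sqrt2}{4}(1-I^*)$ by \eqref{eq-mass}. We have $|w-1|\le N+|d|$. Maximizing over $N$, we find
\[
\eta|w-1|N-\frac{N^2}2\le\frac{\eta^2d^2}{2-4\eta}\le\frac{(1-I^*)^2d^2}{8(2-\sqrt2)}\le\frac{(1-I^*)^2d^2}{4}.
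\]
Next, $h(0)\ell\le\int_0^\infty he^{-H}=1$ and $x\le1/I^*$. By \eqref{eq-mass} these imply $(1-I^*)x\alpha\le1$. Together with $\kappa x\le1/5$, this yields
\[
(1-I^*)^2x(\kappa+\alpha)^2\le\frac\kappa5+\frac{2\alpha}5+\alpha .
\]
The third term is thus at most $\frac1{20}(\kappa+7\alpha)(x-1)^2$.

Adding the three bounds, we obtain
\[
\frac{d}{dt}\cL(I_t)\le-\Big(\frac45-\frac57-\frac1{20}\Big)\kappa(x-1)^2=-\frac{I^*}{140}\,(x(t)-1)^2 .
\]
Theorem \ref{thm-crit} applies with $\cD(I_t)=I^*(x(t)-1)^2/140$, and Theorem \ref{thm-concave} follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm-Pease}}\label{sec-Pease}
Assumption \ref{AS} holds with $R_0=\infty$. Let $I\in\cE_\delta$ and $f=c\beta I$. For $s\le t$, define
\[
A(s,t)=\int_s^t(u-s)f(u)\,du,\qquad B(s,t)=\int_s^t(t-u)f(u)\,du .
\]
An individual who recovers at time $s$ escapes reinfection until time $t$ with probability $e^{-A(s,t)}$. The quantity $B$ is the same cumulative hazard with the direction of time reversed. Because $\gamma$ is linear,
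\begin{equation}\label{eq-AB}
-\partial_sB=(t-s)f(s),\qquad -\partial_sA=\int_s^tf(u)\,du=\partial_tB .
\end{equation}
Let
\[
\Phi(t)=\int_{-\infty}^te^{-B(s,t)}ds .
\]
Since $f$ is bounded and $B(s,t)\ge c\beta\delta(t-s)^2/2$, this integral can be differentiated in $t$ and depends continuously on $I\in\cE_\delta$.

By the first identity in \eqref{eq-AB}, $\varpi_t(ds)=(t-s)f(s)e^{-B(s,t)}ds$ is a probability measure on $(-\infty,t]$, and $\int B\,d\varpi_t=1$. By \eqref{eq-r},
\[
\frac{\beta S(t)}{\mu}=\int_{-\infty}^t(t-s)f(s)e^{-A(s,t)}ds=\int e^{B-A}\,d\varpi_t .
\]
We apply Jensen's inequality, integrate by parts in $s$, and use the second identity in \eqref{eq-AB}. This gives
\begin{equation}\label{eq-Phi}
\begin{split}
\log\frac{\beta S(t)}{\mu}\ge1-\int A\,d\varpi_t&=1-\int_{-\infty}^t(-\partial_sA)\,e^{-B}ds\\
&=1-\int_{-\infty}^t(\partial_tB)\,e^{-B}ds=\Phi'(t).
\end{split}
\end{equation}

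We now turn to the infected individuals. Let $k=\mu p$, which is a probability density with finite mean $\bar\xi+1/\mu$, and let $\bar k(a)=\int_a^\infty k$. Define
\[
\Lambda(t)=\bar k*(\log\Upsilon)(t),\qquad \cD(I_t)=\log\big(k*\Upsilon(t)\big)-k*(\log\Upsilon)(t).
\]
Both depend continuously on $I$, by \eqref{eq-bounds}, and $\cD\ge0$ by Jensen's inequality. Since $k*\Upsilon=\mu I$ and $\Upsilon=\beta IS$,
\[
\Lambda'(t)=\log\Upsilon(t)-k*(\log\Upsilon)(t)=\log\frac{\beta S(t)}{\mu}+\cD(I_t).
\]
By \eqref{eq-Phi}, the functional $\cL(I_t)=\Phi(t)-\Lambda(t)$ satisfies condition (i) of Theorem \ref{thm-crit}.

To check (ii), choose $\tau$ with $G([0,\tau])>0$. Then $k>0$ on $[\tau,\infty)$. By the case of equality in Jensen's inequality, $\cD(I_t)=0$ forces the continuous function $\Upsilon$ to be constant on $(-\infty,t-\tau]$. If this holds for all $t$, then $\Upsilon$ and $I=p*\Upsilon$ are constant. Theorem \ref{thm-crit} now gives the result. \hfill$\Box$

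\section{Appendix: Proof of Theorem \ref{thm-crit}}

Fix an admissible family of initial conditions. All the constants below are uniform over this family.

{\bf Step 1: persistence.} We show that there are $\delta,T>0$ such that $I(t)\ge\delta$ for $t\ge T$. (For the model without latency, see also \cite{TY}.) By \eqref{eq-I},
\begin{equation}\label{eq-mono}
t\mapsto e^{\mu t}I(t)\ \text{ is nondecreasing.}
\end{equation}
Choose $\tau$ with $G([0,\tau])>0$, and let $C_1=e^{\mu(\tau+1)}/G([0,\tau])$. Then $p\ge1/C_1$ on $[\tau,\tau+1]$. With $\Upsilon=0$ at negative times, \eqref{eq-balance} and \eqref{eq-I} give
\begin{equation}\label{eq-unit}
\int_{t-1}^t\Upsilon(s)\,ds\le\min\{1+\mu,\;C_1I(t+\tau)\}.
\end{equation}
Let $L$ be a positive integer. At a time $t\ge L$, the fraction of individuals with recovery age less than $L$ is at most $\mu\int_{t-L}^tI$. Hence
\[
S(t)\ge\gamma(L)\Big(1-E(t)-I(t)-\mu\int_{t-L}^tI(s)\,ds\Big).
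\]

Suppose that $I(t_1)>0$ and that $I\le\epsilon$ on $(t_1,t_2]$. For $t_1+L\le t\le t_2-\tau$, we split the integral in $E(t)$ into unit intervals and use \eqref{eq-unit} to get
\[
E(t)\le\nu_E((L,\infty))+LC_1\epsilon+(1+\mu)\sum_{j\ge L}G^c(j).
\]
As $L\to\infty$, the first and last terms tend to $0$, and $\beta\gamma(L)\int_0^Lp\to R_0>1$. We can therefore fix $L$, then $\epsilon>0$ and $R>1$, so that $\beta S(t)\int_0^Lp\ge R$ for all such $t$. By \eqref{eq-I},
\[
I(t)\ge R\inf_{[t-L,t]}I\qquad\text{for }t_1+2L\le t\le t_2-\tau .
\]
Let $i_j$ be the infimum of $I$ over $[t_1+jL,t_2-\tau]$, for those $j\ge1$ for which this interval is nonempty. These numbers are positive by \eqref{eq-mono}, and $i_{j+1}\ge Ri_j$. In particular $i_2>i_1$ when $i_2$ is defined, so $i_1$ is an infimum over times at most $t_1+2L$. Hence $i_j\ge R^{j-1}e^{-2\mu L}I(t_1)$. This has two consequences. First, $t_2-t_1$ is bounded in terms of any positive lower bound on $I(t_1)$. Second, by \eqref{eq-mono},
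\begin{equation}\label{eq-low}
I\ge e^{-\mu(2L+\tau)}I(t_1)\quad\text{on }[t_1,t_2].
\end{equation}

By admissibility, $I(t_0)\ge e^{-\mu t_0}\nu_E([0,t_0])$ is bounded away from zero for some $t_0$. So there is $T$ such that every solution in the family exceeds $\epsilon$ at some time before $T$. If $t\ge T$ and $I(t)\le\epsilon$, let $t_1=\sup\{s<t:I(s)>\epsilon\}$. Then $I(t_1)\ge\epsilon$ by \eqref{eq-mono}, and \eqref{eq-low} gives $I(t)\ge\delta:=\epsilon e^{-\mu(2L+\tau)}$.

{\bf Step 2: limits of shifted solutions belong to $\cE_\delta$.} By Step 1,
\begin{equation}\label{eq-dom}
r(t,a)\le\mu e^{-\beta\delta\Gamma(a)}\qquad\text{for }a\le t-T .
\end{equation}
The other uninfected individuals have been uninfected since time $T$. If such an individual had recovery age $a$ at time $T$, concavity gives $\int_0^{t-T}\gamma(a+s)\,ds\ge\frac12(t-T)\gamma(a+t-T)$. These individuals therefore contribute at most
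\begin{equation}\label{eq-old}
e^{-\beta\delta\Gamma(t-T)}\ \text{ to }U(t),\qquad \sup_{v\ge0}ve^{-\beta\delta(t-T)v/2}\le\frac{2}{\beta\delta(t-T)}\ \text{ to }S(t).
\end{equation}
Thus $S$ and $\Upsilon$ are uniformly bounded on $[T+1,\infty)$. Since $p$ and $G^c$ vanish at infinity, tightness and \eqref{eq-unit} show that
\[
I(t)=\int_{T+1}^tp(t-s)\Upsilon(s)\,ds+o(1),\qquad E(t)=\int_{T+1}^tG^c(t-s)\Upsilon(s)\,ds+o(1),
\]
uniformly as $t\to\infty$. The first integral has a uniform modulus of continuity, because $p\in L^1$.

Take solutions $I^{n}$ from the family and times $t_n\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $I^n(t_n+\cdot)$ converges locally uniformly to a continuous function with values in $[\delta,1]$. By \eqref{eq-dom}, \eqref{eq-old} and dominated convergence, the corresponding shifts of $r$, $S$, $U$ and $E$ converge as well, and the limit satisfies \eqref{eq-entire}. It therefore belongs to $\cE_\delta$.

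{\bf Step 3: $\cE_\delta$ contains only the equilibrium.} The set $\cE_\delta$ is invariant under shifts. It is compact, by \eqref{eq-bounds} and the argument just given. A constant element of $\cE_\delta$ satisfies \eqref{eq-equil}, and so equals $I^*$.

Let $I\in\cE_\delta$. Since $\cL$ is bounded, (i) gives $\int_\R\cD(I_t)\,dt<\infty$. Any limit point $\hat I$ of $I_t$ as $t\to\pm\infty$ thus satisfies $\cD(\hat I_t)=0$ for all $t$, and equals $I^*$ by (ii). The nonincreasing function $t\mapsto\cL(I_t)$ then has the same limit at $-\infty$ and at $+\infty$, so it is constant. Hence $\cD(I_t)=0$ for all $t$, and $I\equiv I^*$.

Steps 2 and 3 show that $I(t)\to I^*$, uniformly over the family. The rest of \eqref{eq-conv} follows from \eqref{eq-r}, \eqref{eq-dom}, \eqref{eq-old} and dominated convergence. \hfill$\Box$

\end{document}
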